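\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
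\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Kolyvagin derivatives of basic Euler systems]{On the Kolyvagin derivatives of\\ basic Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano have attached to a $p$-adic representation over a Gorenstein order a cyclic module of `basic' higher rank Euler systems, and have shown that the Kolyvagin derivative of each such system is the regulator of a Stark system. We give a short proof of this theorem, with no additional hypotheses. The arithmetic of the derivative is reduced to the defining relation of a tame local Galois group, and its combinatorics to Muir's identity between determinants and permanents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

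\subsection{Some background}
Mazur and Rubin showed in \cite{MRkoly} that the derivative classes of an Euler system of rank one, once corrected by a certain sum over permutations, form a Kolyvagin system. In \cite{MRselmer} they studied Kolyvagin and Stark systems of higher rank, but left open their relation to Euler systems.

Burns and Sano \cite{BS} supplied such a relation. Working with exterior biduals over Gorenstein rings, they considered a derivative map $\cD_r$ on the module ${\rm ES}_r(T,\cK)$ of rank $r$ Euler systems for a representation $T$ and an abelian pro-$p$ extension $\cK/K$. They also considered a regulator map from Stark systems to Kolyvagin systems for an associated finite module $\cA$; we write ${\rm KS}^{\rm reg}_r(\cA)$ for its image. Their main theorem says that compatible elements in determinants of Galois cohomology give rise to Euler systems, and that $\cD_r$ carries these into ${\rm KS}^{\rm reg}_r(\cA)$. The purpose of this article is to give a simpler proof.

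\subsection{The main result}
All the objects in the following statement are defined in \S\S\ref{sec euler} and \ref{sec stark}. The coefficient rings of $T$ and $\cA$ are denoted by $\cR$ and $R$. For a finite subextension $F/K$ of $\cK$ we write $e_F$ for the sum of the primitive idempotents of $\cR[\Gal(F/K)][1/p]$ that kill $H^2_\Sigma(\cO_{F,S(F)},T^*(1))[1/p]$.

\begin{theorem}[{Burns and Sano \cite[Theorems 1.3 and 4.16]{BS}}]\label{main}
Assume Hypothesis \ref{hyp1}.
\begin{itemize}
\item[(i)] The $\cR[[\Gal(\cK/K)]]$-module ${\rm VS}(T,\cK)$ of vertical determinantal systems is free of rank one, and there is a canonical homomorphism
\[\theta:{\rm VS}(T,\cK)\to{\rm ES}_r(T,\cK).\]
Its image $\cE^{\rm b}(T,\cK)$ is cyclic, with annihilator $\{\lambda\mid \lambda e_F=0\text{ for all }F\}$.
\item[(ii)] If Hypothesis \ref{hyp2} also holds, then $\cD_r(\cE^{\rm b}(T,\cK))\subset{\rm KS}_r^{\rm reg}(\cA)$.
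\item[(iii)] Suppose in addition that $H^1_\Sigma(\cO_{K,S_\fn},\cA^*(1))$ is $R$-free of rank $r+\nu(\fn)$ for a cofinal set of $\fn\in\cN$. Then $\cD_r(\theta(z))$ generates ${\rm KS}_r^{\rm reg}(\cA)$ for every basis $z$ of ${\rm VS}(T,\cK)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{BS} is worded informally, and the above is its precise content. The assertion there that $\cE^{\rm b}(T,\cK)$ is non-zero and usually free rests on the description of the annihilator in (i) (see \cite[Theorem 2.26 and Remark 2.27]{BS}). Thus the module is non-zero exactly when some $e_F$ is, and it is free if, for instance, all the groups $H^2_\Sigma$ above are finite. Claim (ii) is \cite[Theorem 4.16]{BS}. The conclusion of (iii) is the equality $J_{c,T,M}=R$ for $c=\theta(z)$. Its assumption is part of \cite[Hypothesis 3.15]{BS}, under which that ideal is defined in \cite[Theorem 4.15]{BS}.
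\end{remark}

\subsection{The method}
The proof has three steps.

First, we present the cohomology over a field $F$ by a matrix that has one block of rows for each auxiliary ramified prime $\fq$. This block expresses that a cocycle respects the tame relation $\phi\tau\phi^{-1}=\tau^{{\rm N}\fq}$. To descend to a subfield unramified at $\fq$, one replaces the block by `evaluation at $\tau$'. A single formula then gives the basic Euler system over all subfields of $F$ (Proposition \ref{formula}).

Second, we pass to a quotient of the group ring in which the elements $x_\fq=1-\sigma_\fq$ have square zero, where $\sigma_\fq$ generates the inertia group at $\fq$. In this ring Kolyvagin's derivative extracts the coefficient of $\prod_\fq x_\fq$, and the block at $\fq$ is $(1-\phi)f(\tau)+x_\fq f(\phi)$. The finite-singular map comes out of row reduction, since up to sign it is the adjugate of $1-\phi$ (Lemma \ref{local}).

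Third, we expand the formula. This expresses the derivative classes in terms of regulators, with permanents as coefficients (Theorem \ref{permanent}). The correction of Mazur and Rubin has the corresponding determinants as coefficients, and the two operations are inverse to each other.

\begin{remark}
The proof in \cite{BS} first constructs Stark systems from a second family of determinantal systems. It then proves a congruence of Darmon type in terms of Bockstein maps (\S4.3.2 of loc.\ cit.) and computes those maps by local duality and cup products in Tate cohomology (\S4.3.3). Finally it isolates the derivative by a projector and carries out a recursion over ordered partitions, which is summed by a lemma of Sano \cite{sano} (\S4.3.4). All of this is replaced here by \S\ref{sec derivative}. We do not need to show that the Stark elements we construct are independent of choices, and we use no result of \cite{BS}.

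Under further hypotheses, including ones on the image of Galois, claim (ii) also follows from the work of Burns, Sakamoto and Sano \cite{BSS}. They treat all Euler systems by reduction to the rank one theorem of \cite{MRkoly}, and prove that the regulator is bijective. We need neither result. For later developments see \cite{BB,KS,MS,sakamoto,SK}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Contracting a determinant against the rows of a presentation, and taking leading terms when some rows lie in an augmentation ideal, is the method of Burns, Kurihara and Sano \cite[\S5]{BKS}, which is also used in \cite{BS}. The linear form that appears in Lemma \ref{local} was introduced in \cite{sano}, and that lemma is a matrix counterpart of \cite[Theorem 4.23]{BS}. Determinants of matrices of Euler factors occur in \cite{MRdarmon} and \cite{sano}. Computing derivative classes locally by means of the tame relation goes back at least to Nekov\'a\v{r} \cite[\S9]{nekchow}. The identity used in the third step is due to Muir \cite{muir}. What we add is the presentation in \S\ref{sec presentation}, and the observation that with it the theorem reduces to Muir's identity.
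\end{remark}

\subsection{Some general notation}
Let $K$ be a number field, $p$ an odd prime and $O$ the valuation ring of a finite extension of $\QQ_p$. Let $\cR$ be a Gorenstein $O$-order in a semisimple commutative $O[1/p]$-algebra. It is a finite product of local rings and all our assertions can be checked factor by factor, so \emph{we assume that $\cR$ is local}, with residue field $k$.

Let $T$ be a free $\cR$-module of rank $m\geq1$ with a continuous $\cR$-linear action of $G_K$, unramified outside a finite set $S$ of places that contains those above $p$ and $\infty$. Put $T^*(1):=\Hom_\cR(T,\cR(1))$, and
\[P_\fq(X):=\det(1-{\rm Fr}_\fq^{-1}X\mid T)\qquad(\fq\notin S).\]
We fix an abelian pro-$p$ extension $\cK/K$ and a finite, possibly empty, set $\Sigma$ of primes outside $S$ that are unramified in $\cK$. The letters $F$ and $L$ denote finite extensions of $K$ in $\cK$. We write $S(F)$ for the union of $S$ and the set of primes ramified in $F$, and $\Lambda_F$ for the local Gorenstein order $\cR[\Gal(F/K)]$. For a quotient ring $B$ of $\Lambda_F$ we set
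\[N_B:=T^*(1)\otimes_\cR B,\]
where $g\in G_K$ acts on the second factor as multiplication by the image of $g^{-1}$. In general a subscript $B$ denotes base change to $B$.

For a module $X$ over a commutative ring $B$ we put $X^*:=\Hom_B(X,B)$. The exterior bidual $\bigcap^jX:=(\bigwedge^jX^*)^*$ is the module of alternating $j$-forms on $X^*$. It equals $\bigwedge^jX$ if $X$ is free of finite rank. Each $\Phi\in\bigwedge^iX^*$ defines a contraction
\[\Phi:{\bigcap}^{i+j}X\to{\bigcap}^jX,\qquad \Phi(y)(\Psi):=y(\Phi\wedge\Psi).\]
Three elementary algebraic lemmas are proved in the appendix.

\section{Basic Euler systems}\label{sec euler}

\subsection{Galois cohomology}
Let $U\supset S$ be a finite set of places disjoint from $\Sigma$, and $G_{K,U}$ the Galois group of the maximal extension of $K$ unramified outside $U$. For a continuous $G_{K,U}$-module $X$ that is finitely generated over $\ZZ_p$, we set
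\[C_U(X):={\rm Cone}\Big(C^\bullet(G_{K,U},X)\to\bigoplus_{v\in\Sigma}C^\bullet(\Gal(K_v^{\rm ur}/K_v),X)\Big)[-1],\]
where $C^\bullet$ denotes normalized continuous cochains. We abbreviate its cohomology $H^i_\Sigma(\cO_{K,U},X)$ to $H^i_U(X)$. By Shapiro's lemma, $H^i_U(N_{\Lambda_F})=H^i_\Sigma(\cO_{F,U},T^*(1))$ for $U\supset S(F)$, and corestriction from $F$ to $L$ is induced by $\Lambda_F\to\Lambda_L$.

We use three standard facts.

\smallskip
\noindent\textbf{(G1)} For $U\supset S(F)$ the complex $C_U(N_{\Lambda_F})$ is perfect, and its derived base change to any quotient $B$ of $\Lambda_F$ is $C_U(N_B)$. One has $H^i_U(N_k)=0$ for $i>2$, and
\[\sum_i(-1)^{i+1}\dim_kH^i_U(N_k)=\sum_{v\mid\infty}\dim_kH^0(K_v,T\otimes_\cR k).\]
See \cite[Proposition 1.6.5]{FK} and \cite[(8.3.18) and (8.7.4)]{NSW}. The terms at $\Sigma$ have the form $[N_B\to N_B]$ and do not affect these statements.

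\smallskip
\noindent\textbf{(G2)} If $S\subset U'\subset U$ and $X$ is unramified outside $U'$, then inflation and localization give an exact triangle
\[C_{U'}(X)\to C_U(X)\to\bigoplus_{\fq\in U\setminus U'}R\Gamma_{/f}(K_\fq,X)\to,\]
where $R\Gamma_{/f}(K_\fq,X)$ is the cone of inflation from $\Gal(K_\fq^{\rm ur}/K_\fq)$ to $G_{K_\fq}$. See \cite[\S7.8]{nekovar}.

\smallskip
\noindent\textbf{(G3)} Let $\fq\notin S$ have norm $q$. We fix in $G_{K_\fq}$ a lift $\tau=\tau_\fq$ of a generator of tame inertia and a lift $\phi=\phi_\fq$ of Frobenius such that $\phi\tau=\tau^q\phi$ (see \cite{iwasawa}). If inertia acts on $X$ through a $p$-group, then $R\Gamma(K_\fq,X)$ is computed by the complex
\[\cL_\fq(X):=\big[X\xrightarrow{(\tau-1,\,\phi-1)}X\oplus X\xrightarrow{\ \partial_\fq\ }X\big]\]
in degrees $0,1,2$, where
\[\partial_\fq(t,u):=q^{-1}\big((1+\tau+\dots+\tau^{q-1}-\phi)t+(\tau^q-1)u\big).\]
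The quasi-isomorphism $C^\bullet(G_{K_\fq},X)\to\cL_\fq(X)$ is the identity in degree zero. It sends a $1$-cochain $f$ to $(f(\tau),f(\phi))$, and a $2$-cochain $f$ to $q^{-1}\big(\sum_{i=1}^{q-1}f(\tau^i,\tau)+f(\tau^q,\phi)-f(\phi,\tau)\big)$. See \cite[Chapter 7]{nekovar}.

\smallskip
Put $\alpha_\fq:=1-q^{-1}\phi_\fq$. If $X$ is unramified at $\fq$, then $\partial_\fq(t,u)=\alpha_\fq t$, and forgetting $u$ identifies $R\Gamma_{/f}(K_\fq,X)$ with the quotient
\begin{equation}\label{singular}
\big[X\xrightarrow{\alpha_\fq}X\big]\qquad\text{(in degrees $1,2$)}
\end{equation}
of $\cL_\fq(X)$. Whether or not $N_B$ is ramified at $\fq$, its definition gives
\begin{equation}\label{euler factor}
\det(\alpha_\fq\mid N_B)=P_\fq(\bar\phi_\fq^{-1}),
\end{equation}
where $\bar\phi_\fq$ is the image of $\phi_\fq$ in $B$.

\subsection{The definitions}
We assume the following from now on.

\begin{hypothesis}\label{hyp1}\
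\begin{itemize}
\item[(i)] The $\cR$-module $\bigoplus_{v\mid\infty}H^0(K_v,T)$ is free, of rank $r$ say.
\item[(ii)] $H^0_S(T^*(1))$ vanishes and $H^1_S(T^*(1))$ is $O$-torsion-free.
\end{itemize}
\end{hypothesis}

These are \cite[Hypothesis 2.11]{BS} and the case $F=K$ of \cite[Hypothesis 2.15]{BS}. If $\varpi$ is a uniformizer of $O$, then (ii) is equivalent to $H^0_S(T^*(1)/\varpi)=0$, which is automatic when $\Sigma\neq\emptyset$.

Since $k$ embeds in $\cR/\varpi$, we have $H^0_U(N_k)=0$ for all $U$. A minimal free representative of $C_{S(F)}(N_{\Lambda_F})$ has rank $\dim_kH^i_{S(F)}(N_k)$ in degree $i$. By (G1), this complex can therefore be represented by
\begin{equation}\label{two term}
\big[V\to V'\big]\quad\text{in degrees $1,2$, with $V,V'$ free and ${\rm rank}\,V={\rm rank}\,V'+r$.}
\end{equation}

Set $\Delta_F:=\det_{\Lambda_F}^{-1}C_{S(F)}(N_{\Lambda_F})$. A choice of basis of $V'$ identifies $\Delta_F$ with $\det V$, and the differential with a list of rows $\psi_1,\dots,\psi_d\in V^*$. By Lemma \ref{bidual} we obtain a map
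\[\Pi_F:\Delta_F\to{\bigcap}^rH^1_{S(F)}(N_{\Lambda_F})\subset{\bigwedge}^rV,\qquad\omega\mapsto(\psi_1\wedge\dots\wedge\psi_d)(\omega).\]
Consider a field factor of $\Lambda_F[1/p]$. If $H^2$ is non-zero there, then the rows are dependent and $\Pi_F$ vanishes. If $H^2$ is zero there, then $\Pi_F$ is the canonical isomorphism of $\Delta_F$ with $\bigwedge^rH^1$. Hence $\Pi_F$ does not depend on \eqref{two term}, and
\begin{equation}\label{annihilator}
{\rm Ann}_{\Lambda_F}({\rm im}\,\Pi_F)=\{\lambda\in\Lambda_F\mid\lambda e_F=0\}.
\end{equation}
Here and below, the determinant of the quotient in a short exact sequence is written first. We take determinants of complexes only over reduced rings, where they are functorial for exact triangles \cite{KM}.

\begin{definition}\
\begin{itemize}
\item[(i)] ${\rm ES}_r(T,\cK)$ is the module of families $c_F\in\bigcap^rH^1_{S(F)}(N_{\Lambda_F})$ such that
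\[{\rm Cor}_{F/L}(c_F)=\prod_{\fq\in S(F)\setminus S(L)}P_\fq({\rm Fr}_\fq^{-1})\cdot c_L\qquad\text{whenever }L\subset F.\]
Here ${\rm Cor}_{F/L}$ is, after inverting $p$, the $r$-th exterior power of corestriction.
\item[(ii)] ${\rm VS}(T,\cK):=\varprojlim_F\Delta_F$. The transition maps are given by the isomorphisms $\Delta_F\otimes_{\Lambda_F}\Lambda_L\simeq\Delta_L$ that come from (G1), (G2) and the trivialization $\det X\otimes\det^{-1}X\simeq\Lambda_L$ of the determinant of \eqref{singular} for $X=N_{\Lambda_L}$.
\item[(iii)] For $z=(z_F)_F$ in ${\rm VS}(T,\cK)$ we put $\theta(z):=(\Pi_F(z_F))_F$.
\end{itemize}
\end{definition}

\begin{remark}
These agree with the definitions of \cite[\S2]{BS}. The complex used there is $C_{S(F)}(N_{\Lambda_F})[1]$ together with a free archimedean summand, whose determinant is trivialized by a fixed basis of the module in Hypothesis \ref{hyp1}(i). Also, $R\Gamma_{/f}$ is described there as the dual of a complex with differential $1-{\rm Fr}_\fq^{-1}$. This gives the same trivialization as \eqref{singular}. Indeed, both commute with base change, so we may first twist by the tautological character of the unramified $\ZZ_p$-extension of $K_\fq$. Both differentials then have the same determinant, a non-zero-divisor, and each trivialization differs by this factor from the one given by generic acyclicity.
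\end{remark}

\subsection{One presentation for all subfields}\label{sec presentation}
Fix $F$, and put $\Lambda:=\Lambda_F$, $N:=N_\Lambda$ and $W:=S(F)\setminus S$.

\begin{proposition}\label{presentation}
There are an integer $s\geq0$, a free $\Lambda$-module $V$ of rank $m|W|+s+r$, and linear maps $\psi:V\to\Lambda^s$ and $t_\fq,u_\fq:V\to N$ for $\fq\in W$, with the following properties. Put $\rho_\fq:=\partial_\fq(t_\fq,u_\fq)$.
\begin{itemize}
\item[(i)] The map $(t_\fq)_\fq:V\to N^W$ is surjective.
\item[(ii)] For every quotient $B$ of $\Lambda$, the complex $C_{S(F)}(N_B)$ is represented by
\[V_B^\bullet:=\big[V_B\xrightarrow{((\rho_\fq)_\fq,\,\psi)}N_B^W\oplus B^s\big].\]
Localization at $\fq\in W$ is represented by the chain map $V^\bullet_B\to\cL_\fq(N_B)$ that is $(t_\fq,u_\fq)$ in degree one and the $\fq$-th projection in degree two.
\end{itemize}
\end{proposition}

\begin{proof}
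Choose a quasi-isomorphism from a complex \eqref{two term} to $C_{S(F)}(N)$. Composing it with the map in (G3) gives chain maps to $\cL_\fq(N)$, say $(t_\fq,u_\fq)$ in degree one and $\pi_\fq:V'\to N$ in degree two.

Add to \eqref{two term} the contractible summand $[N^W\xrightarrow{\rm id}N^W]$. Extend the chain maps to it by $t_\fq={\rm pr}_\fq$, $u_\fq=0$ and $\pi_\fq=\partial_\fq({\rm pr}_\fq,0)$. Then (i) holds. By (G1), the complex and the chain maps represent $C_{S(F)}(N_B)$ and its localizations after base change to any $B$.

The module $N_k$ is unramified outside $S$, and $H^3_S(N_k)=0$. By (G2), the chain map
\[[V_k\to V_k']\to\bigoplus_{\fq\in W}[N_k\xrightarrow{\alpha_\fq}N_k]\]
is therefore surjective on $H^2$. As it is surjective in degree one, it is surjective in degree two. By Nakayama's lemma $(\pi_\fq)_\fq:V'\to N^W$ is surjective. We may thus write $V'=N^W\oplus\Lambda^s$ with $\pi_\fq$ the $\fq$-th projection. The $\fq$-component of the differential is then $\rho_\fq$, because the map to $\cL_\fq(N)$ is a chain map.
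\end{proof}

Fix a basis of $N$ and an ordering of $W$. For a linear map $f$ from $V$ to $N$ or to $\Lambda^s$, we write $[f]$ for the exterior product of its coordinates, an element of $\bigwedge^mV^*$ or $\bigwedge^sV^*$.

\begin{proposition}\label{formula}
Let $z\in{\rm VS}(T,\cK)$, and let $\omega\in\det V$ correspond to $z_F$. For every $L\subset F$ one has
\[\theta(z)_L=\Big(\bigwedge_{\fq\in W}[\beta_\fq]\wedge[\psi]\Big)(\omega)\quad\text{in }{\bigwedge}^rV_{\Lambda_L},\qquad\text{where }
\beta_\fq:=\begin{cases}\rho_\fq&\text{if }\fq\in S(L),\\ t_\fq&\text{if }\fq\notin S(L).\end{cases}\]
\end{proposition}

\begin{proof}
Reordering $W$ changes $\omega$ and the exterior product by the same sign, so we may suppose that the primes of $W_0:=S(F)\setminus S(L)$ come first. By Proposition \ref{presentation}, the second map in (G2) is represented by the termwise surjection
\[V^\bullet_{\Lambda_L}\to\bigoplus_{\fq\in W_0}[N_{\Lambda_L}\xrightarrow{\alpha_\fq}N_{\Lambda_L}]\]
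given by the maps $t_\fq$ and the projections. Its kernel represents $C_{S(L)}(N_{\Lambda_L})$. In degree one this kernel is the free direct summand $V_0$ of $V_{\Lambda_L}$ on which the $t_\fq$ with $\fq\in W_0$ vanish. Its rows are those of the $\rho_\fq$ with $\fq\notin W_0$, followed by those of $\psi$.

The trivialization of \eqref{singular} uses the same basis in both degrees. So $z_L$ corresponds to $(\bigwedge_{\fq\in W_0}[t_\fq])(\omega)\in\det V_0$. Applying $\Pi_L$ gives the formula.
\end{proof}

\subsection{The proof of Theorem \ref{main}(i)}
Let $L\subset F$. By Proposition \ref{formula}, ${\rm Cor}_{F/L}(\theta(z)_F)$ is the image of $(\bigwedge_\fq[\rho_\fq]\wedge[\psi])(\omega)$ in $\bigwedge^rV_{\Lambda_L}$. For $\fq\in S(F)\setminus S(L)$ one has $\rho_\fq=\alpha_\fq t_\fq$ over $\Lambda_L$, and hence $[\rho_\fq]=P_\fq({\rm Fr}_\fq^{-1})[t_\fq]$ by \eqref{euler factor}. Comparison with the formula for $\theta(z)_L$ shows that $\theta(z)$ is an Euler system.

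Since $\Lambda_F$ is local, every basis of $\Delta_L$ lifts to a basis of $\Delta_F$. Lifting along a cofinal chain of fields gives a basis of ${\rm VS}(T,\cK)$. The annihilator of its image under $\theta$ is given by \eqref{annihilator}. \qed

\section{Stark and Kolyvagin systems}\label{sec stark}

In this section we recall the remaining definitions from \cite[\S\S3 and 4]{BS}.

\subsection{The auxiliary primes}
Fix a non-zero $M\in O$, which we may take to be a non-unit, and let $\overline M$ be the least power of $p$ divisible by $M$. Fix a finite extension $E$ of $K$ in $\cK$ that is unramified outside $S$. Put $R:=\Lambda_E/M$, a finite self-injective ring. Let $\cA$ be the module induced from $T/MT$ along $E/K$, and identify $\cA^*(1)$ with $N_R$.

Write $K(1)$ and $K(\fq)$ for the maximal $p$-extensions of $K$ in the ray class fields modulo $1$ and $\fq$. Let $\cP$ be any set of primes $\fq\notin S\cup\Sigma$ that split completely in $E(\mu_{\overline M},(\cO_K^\times)^{1/\overline M})K(1)$ and satisfy $\cA/({\rm Fr}_\fq-1)\cA\simeq R$. (In \cite{BS} all such primes are taken. Allowing a subset is what permits our reduction to local $\cR$.) We fix an ordering of $\cP$. Let $\cN$ be the set of square-free products of primes in $\cP$, ordered by divisibility. For $\fn\in\cN$, let $\nu(\fn)$ be the number of its prime factors and put $S_\fn:=S\cup\{\fq\mid\fn\}$.

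\begin{hypothesis}\label{hyp2}
One has $r\geq1$, $K(1)\subset E$, and $K(\fq)\subset\cK$ for all $\fq\in\cP$.
\end{hypothesis}

We assume this from now on; it is the remaining part of \cite[Hypothesis 4.8]{BS}. The group $G_\fq:=\Gal(K(\fq)/K(1))$ is cyclic of order divisible by $M$ \cite[Lemma 4.1.2]{rubin}. If $E(\fn)$ is the compositum of $E$ and the fields $K(\fq)$ for $\fq\mid\fn$, then $\Gal(E(\fn)/E)=\prod_{\fq\mid\fn}G_\fq$, and $G_\fq$ is the inertia group at $\fq$. In particular $S(E(\fn))=S_\fn$. We put $\Lambda_\fn:=\Lambda_{E(\fn)}$.

Let $\sigma_\fq$ be the generator of $G_\fq$ induced by $\tau_\fq$. We use these generators to suppress the tensor factors $\bigotimes_{\fq\mid\fn}G_\fq$ in \cite{BS}. After multiplying $\phi_\fq$ by a power of $\tau_\fq$, we may assume that it acts trivially on $K(\fq)$.

Let $\fq\in\cP$. Its norm is $1$ modulo $M$. So on $N_R$ the map $\alpha_\fq$ is $1-\phi_\fq$, the transpose of $1-{\rm Fr}_\fq^{-1}$ on $\cA$. By the choice of $\cP$, its matrix is equivalent to $\diag(0,1,\dots,1)$. Hence
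\[P_\fq(X)=\det(1-X\phi_\fq\mid N_R)=(X-1)Q_\fq(X)\quad\text{in }R[X]\]
for a unique polynomial $Q_\fq$. Fix any isomorphism $\iota_\fq:\ker(\alpha_\fq\mid N_R)\simeq R$. The singular part and the finite-singular map are the linear forms on $H^1(K_\fq,N_R)$ given on cocycles by
\begin{equation}\label{v phi}
v_\fq(f):=\iota_\fq\big(f(\tau_\fq)\big),\qquad\varphi_\fq(f):=\iota_\fq\big(Q_\fq(\phi_\fq^{-1})f(\phi_\fq)\big).
\end{equation}
On unramified classes $\varphi_\fq$ is the map of \cite[Definition 1.2.2]{MRkoly}, and it vanishes on transverse classes because $\phi_\fq$ is trivial on $K(\fq)$. It is therefore the map $\varphi_\fq^{\rm fs}$ of \cite[\S4.1]{BS}.

\subsection{Kolyvagin systems from Stark systems}
Put $H^1_\fn:=H^1_{S_\fn}(N_R)$, a finite $R$-module. For $\fd\mid\fn$, (G2) identifies $H^1_\fd$ with the common kernel in $H^1_\fn$ of the $v_\fq$ with $\fq\mid\fn/\fd$. By Lemma \ref{bidual}, contraction with $\pm\bigwedge_{\fq\mid\fn/\fd}v_\fq$ defines a map
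\[v_{\fn,\fd}:{\bigcap}^{r+\nu(\fn)}H^1_\fn\to{\bigcap}^{r+\nu(\fd)}H^1_\fd.\]
The sign is that of the shuffle which puts the primes of $\fn/\fd$ before those of $\fd$. We also set
\[\Phi_{\fn,\fd}:=\bigwedge_{\fq\mid\fn}\lambda_\fq,\qquad\text{where }
\lambda_\fq:=\begin{cases}-\varphi_\fq&\text{if }\fq\mid\fd,\\ v_\fq&\text{if }\fq\nmid\fd.\end{cases}\]
The choice of sign ensures that
\begin{equation}\label{compatible}
\Phi_{\fd,\fe}\circ v_{\fn,\fd}=\Phi_{\fn,\fe}\qquad(\fe\mid\fd\mid\fn).
\end{equation}

\begin{definition}
The module of Stark systems is ${\rm SS}_r(\cA):=\varprojlim_\fn\bigcap^{r+\nu(\fn)}H^1_\fn$, with transition maps $v_{\fn,\fd}$. The regulator of a Stark system $\epsilon$ is
\[{\rm Reg}_r(\epsilon):=\big(\Phi_{\fn,\fn}(\epsilon_\fn)\big)_\fn\in\prod_{\fn\in\cN}{\bigcap}^rH^1_\fn,\]
and ${\rm KS}^{\rm reg}_r(\cA)$ is the image of ${\rm Reg}_r$.
\end{definition}

Each $\kappa={\rm Reg}_r(\epsilon)$ satisfies the two conditions that define a Kolyvagin system. First, by Lemma \ref{bidual}, $\kappa_\fn$ lies in the bidual of the common kernel of the $\varphi_\fq$ with $\fq\mid\fn$. Second, $v_\fq(\kappa_\fn)=\varphi_\fq(\kappa_{\fn/\fq})$ for $\fq\mid\fn$, by \eqref{compatible} and the identity $\Phi_{\fn,\fn}\wedge v_\fq=\Phi_{\fn,\fn/\fq}\wedge\varphi_\fq$.

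\subsection{The derivative map}
In $\ZZ[\Gal(E(\fn)/E)]$, let ${\rm Tr}_\fn$ be the sum of the group elements, and put
\[D_\fn:=\prod_{\fq\mid\fn}\sum_{i=1}^{|G_\fq|-1}i\sigma_\fq^i.\]
Let $c$ be an Euler system. Modulo $M$, the element $D_\fn c_{E(\fn)}$ is fixed by $\Gal(E(\fn)/E)$, as in \cite[Lemma 4.4.2]{rubin}. (For $c=\theta(z)$ we shall see this directly.) The derivative class $\kappa'(c)_\fn\in\bigcap^rH^1_\fn$ is its descent to $E$. Explicitly, restriction from $E$ to $E(\fn)$ is induced by the injection ${\rm Tr}_\fn:R\to\Lambda_\fn/M$. So, for a representative \eqref{two term} over $E(\fn)$, the class $\kappa'(c)_\fn$ is the unique element of $\bigwedge^rV_R$ such that
\begin{equation}\label{descent}
{\rm Tr}_\fn\cdot\kappa'(c)_\fn=D_\fn c_{E(\fn)}\quad\text{in }{\bigwedge}^rV_{\Lambda_\fn/M}.
\end{equation}
This equation can equally be read in any free module that has $V$ as a direct summand.

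For distinct $\fq,\fl\in\cP$, define $a_{\fq\fl}\in\cR/M$ by the congruence
\[P_\fq({\rm Fr}_\fq^{-1})\equiv a_{\fq\fl}(\sigma_\fl-1)\pmod{(\sigma_\fl-1)^2}\quad\text{in }(\cR/M)[G_\fl].\]
Put $a_{\fq\fq}:=0$, and let $a_\fn$ be the matrix $(a_{\fq\fl})_{\fq,\fl\mid\fn}$. The empty matrix has determinant and permanent equal to $1$.

\begin{definition}\label{def D}
$\cD_r(c)_\fn:=\sum_{\fd\mid\fn}\det(a_{\fn/\fd})\,\kappa'(c)_\fd$.
\end{definition}

In \cite[Definition 4.13]{BS} this is written as a sum over the permutations of the primes dividing $\fn$. Collecting the permutations whose fixed points are exactly the primes of $\fd$ gives the form above, because the diagonal of $a_{\fn/\fd}$ is zero.

\section{Kolyvagin systems from basic Euler systems}\label{sec derivative}

We shall deduce claims (ii) and (iii) of Theorem \ref{main} from the following formula for the uncorrected derivative classes.

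\begin{theorem}\label{permanent}
Let $z\in{\rm VS}(T,\cK)$, $c:=\theta(z)$ and $\fn\in\cN$. There is an element $\eta_\fn$ of $\bigcap^{r+\nu(\fn)}H^1_\fn$ such that
\[\kappa'(c)_\fd=\sum_{\fe\mid\fd}\per(-a_{\fd/\fe})\,\Phi_{\fn,\fe}(\eta_\fn)\qquad\text{for all }\fd\mid\fn.\]
If $z$ is a basis and $H^1_\fn$ is free of rank $r+\nu(\fn)$, then $\eta_\fn$ can be taken to generate $\bigcap^{r+\nu(\fn)}H^1_\fn$.
\end{theorem}

We use the notation of \S\ref{sec presentation} with $F=E(\fn)$, so that $W=\{\fq\mid\fn\}$. Put $x_\fq:=1-\sigma_\fq$ and, for $\fd\mid\fn$,
\[x_\fd:=\prod_{\fq\mid\fd}x_\fq,\qquad B_\fd:=\Lambda_\fd/(M,\ x_\fq^2:\fq\mid\fd).\]
Thus $B_\fd$ is the quotient of $B:=B_\fn$ by the $x_\fq$ with $\fq\nmid\fd$. Let $I$ be the ideal of $B$ generated by all the $x_\fq$. Then $B/I=R$ and $I^{\nu(\fd)+1}B_\fd=0$. Since $\phi_\fq$ is trivial on $E(\fq)$ and $P_\fq(1)=0$ in $B$, expanding \eqref{euler factor} to first order gives
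\begin{equation}\label{linear part}
\delta_\fq:=\det(\alpha_\fq\mid N_B)\equiv-\sum_{\fl\mid\fn}a_{\fq\fl}x_\fl\pmod{I^2}.
\end{equation}

\subsection{The local computation}

\begin{lemma}\label{local}
For each $\fq\mid\fn$ there are $\tilde v_\fq,\tilde\varphi_\fq\in V_B^*$ and $\xi_\fq,\xi_\fq'\in\bigwedge^{m-1}V_B^*$ with the following properties.
\begin{itemize}
\item[(i)] One has $\xi'_\fq\equiv\xi_\fq$ modulo $I$ and, over $B$,
\[[t_\fq]=\tilde v_\fq\wedge\xi_\fq,\qquad[\rho_\fq]=(\delta_\fq\tilde v_\fq-x_\fq\tilde\varphi_\fq)\wedge\xi'_\fq.\]
\item[(ii)] Over $R$, the element $\xi_\fq$ is a unit times a product of $m-1$ linear forms whose common kernel in $V_R$ is the kernel of $\rho_\fq$.
\item[(iii)] Over $R$, the forms $\tilde v_\fq$ and $\tilde\varphi_\fq$ restrict to $v_\fq$ and $\varphi_\fq$ on $H^1_\fn\subset V_R$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the subscript $\fq$ and identify $N_B$ with $B^m$. The element $\tau$ acts on $N_B$ as $\sigma^{-1}=1+x$. In $B$ one has $q=1$ and, as $p$ is odd, $\binom q2=0$. Hence $1+\tau+\dots+\tau^{q-1}=1$ and $\tau^q-1=x$, so that
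\[\rho=\alpha t+xu.\]

Over the residue field of the local ring $B$, the matrix $\alpha$ has rank $m-1$. Row and column operations therefore give $g,h\in{\rm GL}_m(B)$ and $b\in B$ with
\[g\alpha=\diag(b,1,\dots,1)\,h.\]
Write $g_i$ and $h_i$ for the rows of $g$ and $h$. As $b$ is a unit multiple of $\delta$, it vanishes in $R$, and so $h_1$ maps $\ker(\alpha\mid N_R)$ isomorphically to $R$. Rescale $h_1$ by a unit so that this isomorphism is $\iota$, and then rescale $g_1$ so that $\det g=\det h$. Now $b=\delta$.

Put $\tilde v:=h_1t$ and $\tilde\varphi:=-g_1u$. Then
\begin{align*}
ht&=(\tilde v,\ h_2t,\ \dots,\ h_mt),\\
g\rho&=(\delta\tilde v-x\tilde\varphi,\ h_2t+xg_2u,\ \dots,\ h_mt+xg_mu).
\end{align*}
Since $\delta$ and $x$ lie in $I$, this proves (i) and (ii) with
\[\xi:=(\det h)^{-1}\bigwedge_{i\geq2}h_it,\qquad\xi':=(\det h)^{-1}\bigwedge_{i\geq2}(h_it+xg_iu).\]

Over $R$ we have $\adj(\alpha)=h^{-1}\diag(1,0,\dots,0)\,g$. Lemma \ref{adjugate} then gives
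\[\iota\circ Q(\phi^{-1})=-h_1\adj(\alpha)=-g_1.\]
By Proposition \ref{presentation}(ii), the maps $t$ and $u$ send a class in $H^1_\fn$ to the values at $\tau$ and $\phi$ of a cocycle that represents its localization. So (iii) follows from \eqref{v phi}.
\end{proof}

\subsection{The proof of Theorem \ref{permanent}}
Define
\[\tilde\eta:=\pm\Big(\bigwedge_{\fq\mid\fn}\xi_\fq\wedge[\psi]\Big)(\omega)\in{\bigwedge}^{r+\nu(\fn)}V_B.\]
The sign is that of the reordering which gives, for arbitrary linear forms $\lambda_\fq$,
\begin{equation}\label{reorder}
\Big(\bigwedge_{\fq\mid\fn}(\lambda_\fq\wedge\xi_\fq)\wedge[\psi]\Big)(\omega)=\Big(\bigwedge_{\fq\mid\fn}\lambda_\fq\Big)(\tilde\eta).
\end{equation}
Let $\eta_\fn$ be the reduction of $\tilde\eta$ modulo $I$. By Lemma \ref{local}(ii) it is, up to a unit, the contraction of $\omega$ by $j:=(m-1)\nu(\fn)+s$ linear forms whose common kernel in $V_R$ is $H^1_\fn$. By Lemma \ref{bidual} it lies in $\bigcap^{r+\nu(\fn)}H^1_\fn$.

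If $H^1_\fn$ is free of rank $r+\nu(\fn)={\rm rank}\,V-j$, then counting elements shows that these forms map $V_R$ onto $R^j$. They are then part of a basis of $V_R^*$. So $\eta_\fn$ is a basis of $\det H^1_\fn$ whenever $\omega$ is a basis of $\det V$. This proves the last assertion.

Now let $\fd\mid\fn$. Take the formula of Proposition \ref{formula} for $L=E(\fd)$, reduce it to $B_\fd$, and substitute Lemma \ref{local}(i). The $\nu(\fd)$ factors $\delta_\fq\tilde v_\fq-x_\fq\tilde\varphi_\fq$ have coefficients in $I$, and $I^{\nu(\fd)+1}B_\fd=0$. We may therefore replace each $\xi'_\fq$ by $\xi_\fq$, and each $\delta_\fq$ by its linear part \eqref{linear part}. By \eqref{reorder}, the image of $c_{E(\fd)}$ in $\bigwedge^rV_{B_\fd}$ is thus
\[\Big(\bigwedge_{\fq\mid\fn}\lambda_\fq\Big)(\tilde\eta),\qquad\text{where }
\lambda_\fq=\begin{cases}-x_\fq\tilde\varphi_\fq-\big(\sum_{\fl\mid\fd}a_{\fq\fl}x_\fl\big)\tilde v_\fq&\text{if }\fq\mid\fd,\\ \tilde v_\fq&\text{if }\fq\nmid\fd.\end{cases}\]

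Expand the product. For $\fe\mid\fd$, let $\tilde\Phi_{\fn,\fe}$ be defined like $\Phi_{\fn,\fe}$, but using $\tilde v_\fq$ and $\tilde\varphi_\fq$. Choosing the summand $-x_\fq\tilde\varphi_\fq$ exactly for $\fq\mid\fe$ gives $\tilde\Phi_{\fn,\fe}$ with coefficient
\[x_\fe\prod_{\fq\mid\fd/\fe}\Big(-\sum_{\fl\mid\fd}a_{\fq\fl}x_\fl\Big)=\per(-a_{\fd/\fe})\,x_\fd.\]
Indeed, as every $x_\fl^2$ is zero, a monomial survives only if the assignment $\fq\mapsto\fl$ permutes the primes of $\fd/\fe$. Hence
\[c_{E(\fd)}=x_\fd\cdot y\quad\text{in }{\bigwedge}^rV_{B_\fd},\qquad\text{where }y:=\sum_{\fe\mid\fd}\per(-a_{\fd/\fe})\,\tilde\Phi_{\fn,\fe}(\tilde\eta).\]

Finally, $x_\fq D_\fq={\rm Tr}_\fq-|G_\fq|$. In $\Lambda_\fd/M$ one therefore has $D_\fd x_\fd={\rm Tr}_\fd$, and $D_\fd x_\fq^2=0$ for $\fq\mid\fd$. So $D_\fd c_{E(\fd)}={\rm Tr}_\fd\cdot y$ modulo $M$. By \eqref{descent}, $\kappa'(c)_\fd$ is the reduction of $y$ modulo $I$. By Lemma \ref{local}(iii) this is the stated formula. \qed

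\subsection{The proof of Theorem \ref{main}(ii) and (iii)}
Let $c=\theta(z)$ and $\fm\mid\fn$. Definition \ref{def D}, Theorem \ref{permanent} and Muir's identity (Lemma \ref{muir}) give
\begin{equation}\label{key}
\cD_r(c)_\fm=\sum_{\fe\mid\fm}\Big(\sum_{\fd:\ \fe\mid\fd\mid\fm}\det(a_{\fm/\fd})\per(-a_{\fd/\fe})\Big)\Phi_{\fn,\fe}(\eta_\fn)=\Phi_{\fn,\fm}(\eta_\fn).
\end{equation}
Hence the finite set
\[Z_\fn:=\Big\{\eta\in{\bigcap}^{r+\nu(\fn)}H^1_\fn\ \Big|\ \Phi_{\fn,\fm}(\eta)=\cD_r(c)_\fm\text{ for all }\fm\mid\fn\Big\}\]
is non-empty. By \eqref{compatible}, $v_{\fn,\fd}$ maps $Z_\fn$ into $Z_\fd$. A directed inverse limit of non-empty finite sets is non-empty, and any $\epsilon\in\varprojlim_\fn Z_\fn$ is a Stark system with ${\rm Reg}_r(\epsilon)=\cD_r(c)$. This proves (ii).

In the situation of (iii), let $\epsilon'$ be any Stark system. For a cofinal set of $\fn$ the element $\eta_\fn$ is a generator, so that $\epsilon'_\fn=b_\fn\eta_\fn$ with $b_\fn\in R$. By \eqref{compatible} and \eqref{key},
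\[{\rm Reg}_r(\epsilon')_\fm=b_\fn\,\cD_r(c)_\fm\qquad\text{for all }\fm\mid\fn.\]
As $R$ is finite, a single value $b$ of $b_\fn$ occurs for a cofinal set of $\fn$. Then ${\rm Reg}_r(\epsilon')=b\,\cD_r(c)$. Together with (ii), this proves (iii). \qed

\appendix
\section{Three algebraic lemmas}

The first lemma is a standard property of exterior biduals; compare \cite[Appendix A]{BS} and \cite[\S2]{BSS}.

\begin{lemma}\label{bidual}
Let $B$ be a Gorenstein $O$-order in a semisimple algebra, or a finite self-injective ring. Let $Y$ be a finitely generated $B$-module and $X$ the common kernel of $f_1,\dots,f_s\in Y^*$. Then $\bigcap^jX$ identifies with the submodule of $\bigcap^jY$ consisting of the forms that vanish whenever one argument is some $f_i$. In particular, contraction by $f_1\wedge\dots\wedge f_s$ maps $\bigcap^{j+s}Y$ into $\bigcap^jX$.
\end{lemma}

\begin{proof}
Put $Z:=Y/X\subset B^s$. As $B$ has injective dimension at most one, $\Ext^1_B(Z,B)\simeq\Ext^2_B(B^s/Z,B)=0$. Hence $X^*=Y^*/Z^*$, and the alternating forms on $X^*$ are the alternating forms on $Y^*$ that vanish when one argument lies in $Z^*$.

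The quotient of $Z^*$ by the span of the $f_i$ is $\Ext^1_B(B^s/Z,B)$. This is zero if $B$ is self-injective. If $B$ is an order it is $O$-torsion, while the forms take values in the torsion-free module $B$. In both cases it is enough to test vanishing on the $f_i$.
\end{proof}

\begin{lemma}\label{adjugate}
Let $\phi$ be an invertible matrix over a commutative ring, and suppose that $\det(1-X\phi)=(X-1)Q(X)$. Then $Q(\phi^{-1})=-\adj(1-\phi)$.
\end{lemma}

\begin{proof}
For an arbitrary invertible $\phi$, put $P(X):=\det(1-X\phi)$ and $Q(X):=(P(X)-P(1))/(X-1)$. The Cayley--Hamilton theorem gives $P(\phi^{-1})=0$, that is,
\[(1-\phi)\,Q(\phi^{-1})=-\det(1-\phi)\,\phi.\]
So $Q(\phi^{-1})=-\phi\adj(1-\phi)$ for the generic matrix, and hence for all $\phi$. If $\det(1-\phi)=0$, then $\phi\adj(1-\phi)=\adj(1-\phi)$.
\end{proof}

\begin{lemma}[Muir \cite{muir}]\label{muir}
Let $a$ be a square matrix over a commutative ring, indexed by a non-empty finite set $J$. Write $a_{J'}$ for its principal submatrix indexed by $J'\subset J$. Then
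\[\sum_{J'\subset J}\det(a_{J'})\per(-a_{J\setminus J'})=0.\]
\end{lemma}

\begin{proof}
A term of the expanded sum is given by a permutation $\pi$ of $J$ together with a choice of which of its cycles lie in $J'$. The term is $\prod_ia_{i,\pi(i)}$ times a sign. A cycle of length $l$ contributes $(-1)^{l-1}$ to this sign if it lies in $J'$, and $(-1)^l$ if it does not. For fixed $\pi$ the signs therefore add up to $\prod_{\rm cycles}\big((-1)^{l-1}+(-1)^l\big)=0$.
\end{proof}

\end{document}
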